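\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{theoalpha}{Theorem}
\renewcommand{\thetheoalpha}{\Alph{theoalpha}}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\vep}{\varepsilon}
\newcommand{\bN}{\mathbb N}
\newcommand{\nbar}{\bar n}
\newcommand{\dbar}{\bar\delta}
\newcommand{\ebar}{\bar\eta}
\newcommand{\bbar}{\bar\beta}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lip}{Lip}

\begin{document}

\title[Umbel convexity and property $(\beta)$]{Umbel convexity and property $(\beta)$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baudier and Gartland proved that a Banach space has an equivalent norm with Rolewicz's property $(\beta)$ exactly when it is umbel $p$-convex for some $p\in(1,\infty)$. We give a short, self-contained proof of this theorem. The norm is written down explicitly from the Szlenk ranks on the unit balls of the space and of its dual, and two applications of one compactness lemma show that its $(\beta)$-modulus has power type. The asymptotically uniformly smooth renormings and the bi-Lipschitz embeddings of trees on which the original proof rests are not needed.
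\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Ribe program, named after the rigidity theorem in \cite{Ribe76}, asks which linear properties of Banach spaces can be recognized from distances alone. Trees have been central to it since Bourgain \cite{Bourgain86} showed that super-reflexivity amounts to the absence of uniformly bi-Lipschitz copies of the binary trees. Work of Lee, Naor and Peres \cite{LNP09} and of Mendel and Naor \cite{MN13} later expressed uniformly convex renormability by an inequality, Markov convexity.

For countably branching trees, the place of uniform convexity is taken by Rolewicz's property $(\beta)$ \cite{Rolewicz87}, which we use in Kutzarova's formulation \cite{Kutzarova91}. Banach spaces are real and need not be separable. A sequence is \emph{$\tau$-separated} if its mutual distances are at least $\tau$. For $\tau\in[0,2]$ put
\[
\bbar_X(\tau)=1-\sup\Big\{\inf_{i}\frac{\norm{z+x_i}}{2}\colon z\in B_X,\ (x_i)_{i\in\bN}\subseteq B_X \text{ is $\tau$-separated}\Big\},
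\]
with $\sup\emptyset=0$. This is a non-decreasing function with values in $[0,1]$. The space $X$ has \emph{property $(\beta)$} if $\bbar_X>0$ on $(0,2]$, and \emph{property $(\beta_p)$} if $\bbar_X(\tau)\ge c\tau^p$ on $[0,2]$ for some $c>0$.

The results of Baudier, Kalton and Lancien \cite{BKL10} characterize $(\beta)$-renormability by the non-embeddability of countably branching trees, among reflexive spaces. Baudier and Gartland \cite{BG} found an inequality that characterizes it among all Banach spaces. To state it, let $[\bN]^{h}$ and $[\bN]^{\le h}$ be the sets of increasing sequences in $\bN$ of length $h$ and of length at most $h$. Write $u\preceq v$ if $u$ is an initial segment of $v$, write $\abs v$ for the length of $v$, and set $\max\emptyset=0$. Joining each sequence to its one-term extensions makes $[\bN]^{\le h}$ a tree, which carries its graph metric. Only increasing concatenations are allowed in the formulas below. For $f\colon[\bN]^{\le h}\to X$ and integers $a\ge0$, $\ell\ge1$ with $a+\ell\le h$, let
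\[
D_f(a,\ell)=\inf_{\nbar\in[\bN]^a}\ \inf_{\dbar\in[\bN]^{\ell}}\ \liminf_{j\to\infty}\ \inf_{\ebar\in[\bN]^{\ell-1}}\frac{\norm{f(\nbar,\dbar)-f(\nbar,j,\ebar)}}{\ell}.
\]
This measures how fast branches that split at level $a$ move apart during the next $\ell$ steps.

\begin{defi}[\cite{BG}]
The space $X$ is \emph{umbel $p$-convex} if, for some $\Pi>0$, every $k\ge1$ and every $f\colon[\bN]^{\le2^k}\to X$ satisfy
\begin{multline}\label{eq:umbel}
\sum_{s=1}^{k-1}\frac1{2^{k-1-s}}\sum_{t=1}^{2^{k-1-s}}D_f\big((2t-1)2^s,2^s\big)^p\\
\le\frac{\Pi^p}{2^k}\sum_{\ell=1}^{2^k}\sup_{\nbar\in[\bN]^\ell}\norm{f(n_1,\dots,n_\ell)-f(n_1,\dots,n_{\ell-1})}^p.
\end{multline}
\end{defi}

\begin{theoalpha}[Baudier--Gartland \cite{BG}]\label{thm:A}
A Banach space can be equivalently renormed to have property $(\beta)$ if and only if it is umbel $p$-convex for some $p\in(1,\infty)$.
\end{theoalpha}

Both directions of the proof in \cite{BG} depend on a long chain of earlier results. A norm with property $(\beta)$ is obtained there from a norm that is both asymptotically uniformly convex and asymptotically uniformly smooth \cite{Kutzarova90}. That norm comes from the renorming theorem of Knaust, Odell and Schlumprecht \cite{KOS99} (Raja \cite{Raja10} in the non-separable case), applied to $X$ and to $X^*$ and followed by an Asplund averaging; see \cite{DKLR17}. The same chain is used to pass from $(\beta)$ to $(\beta_p)$. The link with trees is the bi-Lipschitz embedding theorem of \cite{BKL10}. Zhang's submetric characterization \cite{Zhang22} also relies on that theorem, and the later $(\beta)$-renorming result of \cite{BL24} also passes through asymptotically uniformly smooth norms. A general reference for this theory is \cite{BL26}.

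The purpose of this article is to prove Theorem~\ref{thm:A} without any of these results. We use only the Hahn--Banach and Goldstine theorems, Riesz's lemma, and the weak compactness of the ball of a reflexive space. Two auxiliary notions organize the proof. The first is a finite-height form of the submetric condition in \cite{BG,Zhang22}.

\begin{defi}
The space $X$ \emph{carries separated trees} if there is $\theta>0$ such that, for every $h$, some $1$-Lipschitz map $f\colon[\bN]^{\le h}\to X$ satisfies $D_f(a,\ell)\ge\theta$ for all $a\ge0$ and $\ell\ge1$ with $a+\ell\le h$.
\end{defi}

Like umbel $p$-convexity, this is unaffected by an equivalent renorming. The second notion is Szlenk's derivation \cite{Szlenk68}, taken in the weak topology. For a subset $K$ of a Banach space $Y$ and $\vep>0$, let
\[
s_\vep K=\{y\in K\colon \diam(K\cap V)>\vep\text{ for every weak neighborhood $V$ of $y$}\}.
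\]
If $K$ is weakly closed, so is $s_\vep K$. Let $n_Y(\vep)$ be the least integer $n$ for which the iterate $s_\vep^nB_Y$ is empty, or $\infty$ if there is none. We prove the following statement, which contains Theorem~\ref{thm:A}.

\begin{theoalpha}\label{thm:B}
For a Banach space $X$, the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ has an equivalent norm with property $(\beta)$.
\item $X$ is umbel $p$-convex for some $p\in(1,\infty)$.
\item $X$ does not carry separated trees.
\item $X$ is reflexive, and $n_X(1/2)$ and $n_{X^*}(1/2)$ are finite.
\item $X$ has an equivalent norm with property $(\beta_p)$ for some $p\in(1,\infty)$.
\end{enumerate}
Moreover, an exponent that works in (v) also works in (ii).
\end{theoalpha}

These equivalences are known from the works cited above. What we contribute is the proof, and chiefly the direct construction for (iv)$\Rightarrow$(v) in Section~\ref{sec:norm}, which we have not found in the literature. Several of its ingredients have earlier sources. Norms were built from derived sets in \cite{Lancien95,GKL01,Raja10,LPR17}. Treating one scale at a time and then summing is standard in those works and in Asplund averaging \cite{DKLR17}. The idea that convexity and smoothness together yield $(\beta)$ is Kutzarova's \cite{Kutzarova90}, and it underlies the two steps of Proposition~\ref{prop:scale}. Lemma~\ref{lem:growth} is Lancien's submultiplicativity argument \cite{Lancien95}.

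Section~\ref{sec:beta} gives (i)$\Rightarrow$(iii) and (v)$\Rightarrow$(ii) from a single lemma. It condenses the iteration in \cite[Section 2]{BG} and the self-improvement argument of \cite{BZ16,Zhang22}, which goes back to \cite{JS09,Kloeckner14}. Section~\ref{sec:trees} gives (iii)$\Rightarrow$(iv). It uses a tree version of James's triangular systems \cite{James64}, summed along branches as in \cite{Bourgain86,BKL10,DKR16,Zhang22}. The simplification there is that \eqref{eq:umbel} only compares a branch with much later ones, so one system, read in two ways, handles reflexivity and both derivations.

\section{Property $(\beta)$ shortens the branches of trees}\label{sec:beta}

In this section we follow the speed of a tree map as the scale doubles. For a Lipschitz map $f\colon[\bN]^{\le h}\to X$ and $a+\ell\le h$, put
\[
L_f(a,\ell)=\sup_{\nbar\in[\bN]^a}\ \sup_{j>\max\nbar}\ \inf_{\ebar\in[\bN]^{\ell-1}}\frac{\norm{f(\nbar,j,\ebar)-f(\nbar)}}{\ell}\le\lip(f).
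\]
The next lemma says that branches which move apart must slow down.

\begin{lemm}\label{lem:double}
Suppose that $a+2\ell\le h$, $A>L_f(a,\ell)$ and $B>L_f(a+\ell,\ell)$, and let $D=D_f(a+\ell,\ell)$. Then $D\le2B$ and
\[
L_f(a,2\ell)\le\frac{A+B}2-\min\{A,B\}\,\bbar_X\Big(\frac D{2B}\Big).
\]
\end{lemm}

\begin{proof}
Fix $\nbar\in[\bN]^a$ and $j>\max\nbar$. Choose $u\succeq(\nbar,j)$ of length $a+\ell$, and then for each $i>\max u$ choose $v_i\succeq(u,i)$ of length $a+2\ell$, so that
\[
z=\frac{f(u)-f(\nbar)}\ell\quad\text{and}\quad x_i=\frac{f(v_i)-f(u)}\ell
\]
satisfy $\norm z\le A$ and $\norm{x_i}\le B$. By the definition of $D$, we have $\liminf_{m}\norm{x_i-x_m}\ge D$ for every $i$. Hence $D\le2B$, and $(x_i)$ has a $D/2$-separated subsequence. With $\lambda=\min\{A,B\}$, write
\[
z+x_i=\lambda\Big(\frac zA+\frac{x_i}B\Big)+(A-\lambda)\frac zA+(B-\lambda)\frac{x_i}B.
\]
This gives $\inf_i\norm{z+x_i}\le A+B-2\lambda\bbar_X(D/(2B))$. Since $z+x_i=(f(v_i)-f(\nbar))/\ell$ and every $v_i$ extends $(\nbar,j)$, the lemma follows.
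\end{proof}

\begin{prop}\label{prop:beta}
Let $X$ be a Banach space.
\begin{enumerate}[(a)]
\item If $X$ has property $(\beta)$, then it does not carry separated trees.
\item If $X$ has property $(\beta_p)$ with $p\in(1,\infty)$, then it is umbel $p$-convex.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Suppose that $f\colon[\bN]^{\le2^k}\to X$ is $1$-Lipschitz and that $D_f\ge\theta>0$ throughout. Let $M_s=\max_aL_f(a,2^s)\le1$. For $s<k$, apply Lemma~\ref{lem:double} with $\ell=2^s$ and $A=B\in(M_s,2)$, and let $B$ decrease to $M_s$. We get $\theta\le2M_s$ and $M_{s+1}\le(1-\bbar_X(\theta/4))M_s$. Thus $\theta/2\le(1-\bbar_X(\theta/4))^{k-1}$, which fails for large $k$.

(b) Let $\bbar_X(\tau)\ge c\tau^p$. We first show that, in the setting of Lemma~\ref{lem:double},
\begin{equation}\label{eq:power}
L_f(a,2\ell)^p+c'D^p\le\frac{A^p+B^p}2,
\end{equation}
where $c'>0$ depends only on $c$ and $p$. Rescale $f$ so that $\max\{A,B\}=1$, and put $\lambda=\min\{A,B\}$, $\mu=(1+\lambda)/2$ and $L=L_f(a,2\ell)$. The lemma gives $D/2\le1$ and $L\le\mu-c\lambda(D/2)^p$. In particular $L^p\le\mu^{p-1}L$, so
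\[
\frac{1+\lambda^p}2-L^p\ge\Big[\Big(\frac{1+\lambda^p}2-\mu^p\Big)+c\lambda\mu^{p-1}\Big]\Big(\frac D2\Big)^p.
\]
Both terms in the square bracket are non-negative and continuous in $\lambda\in[0,1]$. The first is positive for $\lambda<1$, since $p>1$, and the second is positive for $\lambda>0$. So the bracket has a positive minimum, which proves \eqref{eq:power}. By continuity, \eqref{eq:power} also holds with $A=L_f(a,\ell)$ and $B=L_f(a+\ell,\ell)$.

Now let $f\colon[\bN]^{\le2^k}\to X$. We may assume that $f$ is Lipschitz, as otherwise the right side of \eqref{eq:umbel} is infinite. Let $\Lambda_s$ be the average of $L_f(t2^s,2^s)^p$ over $0\le t<2^{k-s}$. For $s<k$, averaging \eqref{eq:power} with $\ell=2^s$ and $a=(t-1)2^{s+1}$ gives
\[
\frac{c'}{2^{k-1-s}}\sum_{t=1}^{2^{k-1-s}}D_f\big((2t-1)2^s,2^s\big)^p\le\Lambda_s-\Lambda_{s+1}.
\]
Summing over $s$ bounds the left side of \eqref{eq:umbel} by $\Lambda_0/c'$. This is the right side of \eqref{eq:umbel} with $\Pi^p=1/c'$.
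\end{proof}

\section{Long derivations produce separated trees}\label{sec:trees}

The goal of this section is the implication (iii)$\Rightarrow$(iv). Throughout it, $\theta=1/10$.

\begin{lemm}\label{lem:triangular}
Let $Y$ be a Banach space and $h\ge1$. Suppose that $Y$ is not reflexive, or that $s_{1/2}^hB_Y\neq\emptyset$. Then there are $y_v\in B_Y$ and $g_v\in B_{Y^*}$, indexed by the non-empty $v\in[\bN]^{\le h}$, such that
\begin{equation}\label{eq:triangular}
g_u(y_v)>\theta\ \text{ if }u\preceq v,\qquad\qquad g_u(y_v)=0\ \text{ if }\max v<\max u.
\end{equation}
\end{lemm}

\begin{proof}
We use induction on $\max v$. When $v$ is reached, the space
\[
E=\operatorname{span}\{y_w\colon w\ne\emptyset,\ \max w<\max v\}
\]
is already defined and is finite-dimensional. We need $g_v$ to vanish on $E$, and $y_v$ to satisfy $g_u(y_v)>\theta$ for all non-empty $u\preceq v$.

If $Y$ is not reflexive, use Riesz's lemma to fix, once and for all, $y^{**}\in B_{Y^{**}}$ with $\dist(y^{**},Y)>\theta$. Since $(E^\perp)^*=Y^{**}/E$, we can choose $g_v\in B_{Y^*}\cap E^\perp$ with $y^{**}(g_v)>\theta$. The functionals chosen earlier satisfy the same inequality, so Goldstine's theorem provides $y_v$.

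In the other case, start from a point $y_\emptyset\in s_{1/2}^hB_Y$, and require in addition that $y_v\in K:=s_{1/2}^{h-\abs v}B_Y$. Let $y\in s_{1/2}K$ be the vector attached to the parent of $v$. It lies in the weakly open set
\[
V=\{y'\in Y\colon g_u(y')>\theta\text{ for all non-empty }u\prec v\}.
\]
By the definition of $s_{1/2}$, there is a net $(z_\gamma)$ in $K\cap V$ that converges weakly to $y$ and has $\norm{z_\gamma-y}>1/4$. We claim that $\dist(z_\gamma,E)>\theta$ for some $\gamma$. Otherwise, choose $e_\gamma\in E$ with $\norm{z_\gamma-e_\gamma}\le\theta$, and pass to a subnet along which $e_\gamma\to e$ in norm. Weak lower semicontinuity of the norm gives $\norm{y-e}\le\theta$, and so $\limsup_\gamma\norm{z_\gamma-y}\le2\theta<1/4$, a contradiction. Take for $y_v$ a point $z_\gamma$ as in the claim. The Hahn--Banach theorem provides $g_v$.
\end{proof}

\begin{prop}\label{prop:trees}
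If $X$ does not carry separated trees, then $X$ is reflexive and $n_X(1/2)$, $n_{X^*}(1/2)$ are finite.
\end{prop}

\begin{proof}
If the conclusion fails, then Lemma~\ref{lem:triangular} applies for every $h$, either to $Y=X$, or to $Y=X^*$ with $X$ reflexive. Put $x_u=y_u$ in the first case and $x_u=g_u$ in the second. In both cases $x_u\in B_X$, so
\[
f(v)=\sum_{\emptyset\ne u\preceq v}x_u
\]
defines a $1$-Lipschitz map from $[\bN]^{\le h}$ to $X$. Let $v=(\nbar,\dbar)$ and $w=(\nbar,j,\ebar)$ both have length $\abs{\nbar}+\ell$, with $j>\max v$. Then
\[
f(w)-f(v)=\sum_{\nbar\prec u\preceq w}x_u-\sum_{\nbar\prec u\preceq v}x_u,
\]
and each sum has $\ell$ terms. If $Y=X$, then by \eqref{eq:triangular} the functional $g_{(\nbar,j)}$ exceeds $\theta$ on each term of the first sum and vanishes on each term of the second. If $Y=X^*$, the functional $y_v$ vanishes on each term of the first sum and exceeds $\theta$ on each term of the second. Either way $\norm{f(w)-f(v)}\ge\theta\ell$. Hence $D_f\ge\theta$ throughout, and $X$ carries separated trees.
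\end{proof}

\section{Finite derivations give a norm with property $(\beta_p)$}\label{sec:norm}

Until the end of the proof of Theorem~\ref{thm:norm}, we assume that $X$ satisfies (iv), and $Y$ stands for $X$ or $X^*$. Let $N(\vep)=\max\{n_X(\vep),n_{X^*}(\vep)\}$, a non-increasing function of $\vep$, and fix $\alpha\ge1$ with $N(1/2)\le2^\alpha$. We begin with two lemmas. The first is the source of the power type.

\begin{lemm}\label{lem:growth}
For all $\vep\in(0,1]$ we have $N(\vep)\le(2/\vep)^\alpha$.
\end{lemm}

\begin{proof}
The derivation is monotone in $K$, satisfies $s_{\vep/2}(y+\vep K)=y+\vep s_{1/2}K$, and is local: $V\cap s_\vep K=s_\vep(V\cap K)$ for weakly open $V$. Let $m=N(1/2)$ and $K\subseteq Y$. A point $y\in K\setminus s_\vep K$ has a weakly open neighborhood $V$ with $V\cap K\subseteq y+\vep B_Y$, and then
\[
V\cap s_{\vep/2}^mK=s_{\vep/2}^m(V\cap K)\subseteq y+\vep s_{1/2}^mB_Y=\emptyset.
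\]
Thus $s_{\vep/2}^mK\subseteq s_\vep K$ for every $K$, and iteration gives $N(\vep/2)\le mN(\vep)$. It follows that $N(2^{-k})\le2^{\alpha k}$ for $k\ge1$. Choose $k\ge1$ with $2^{-k}\le\vep\le2^{1-k}$ to conclude.
\end{proof}

The \emph{$\vep$-rank} of $y\in B_Y$ is $r_\vep(y)=\max\{i\ge0\colon y\in s_\vep^iB_Y\}$. It is an even function with values in $\{0,\dots,N(\vep)-1\}$. The second lemma says that once a multiple of the rank is added to a functional, the points where the sum is nearly maximal form a nearly finite set.

\begin{lemm}\label{lem:max}
Let $K\subseteq B_Y$ be weakly closed, $y^*\in Y^*$ and $\lambda>0$, and suppose that $y^*+\lambda r_\vep\le M$ on $K$. Then the set
\[
S=\{y\in K\colon y^*(y)+\lambda r_\vep(y)>M-\lambda/2\}
\]
is covered by finitely many closed balls of radius $\vep$ with centers in $S$.
\end{lemm}

\begin{proof}
Otherwise $S$ contains a sequence whose mutual distances exceed $\vep$. After passing to a subsequence, all its terms have the same rank $i$. Let $y$ be a weak cluster point. It belongs to the weakly closed set $K\cap s_\vep^iB_Y$, and each of its weak neighborhoods contains two terms of the sequence. Hence $r_\vep(y)\ge i+1$. Also $y^*(y)\ge M-\lambda/2-\lambda i$. Therefore $y^*(y)+\lambda r_\vep(y)\ge M+\lambda/2$, a contradiction.
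\end{proof}

We now construct, for each scale $t\in(0,1]$, a norm whose triangle inequality has a definite gap at that scale. The constants involved are
\[
\kappa=\frac1{2N(t)},\qquad\vep=\frac{\kappa t}3,\qquad\eta=\eta(t)=\frac{\vep}{N(\vep)}.
\]
Two applications of Lemma~\ref{lem:growth} give a constant $c_0>0$, depending only on $\alpha$, such that
\begin{equation}\label{eq:eta}
c_0t^{(\alpha+1)^2}\le\eta(t)\le1\qquad(0<t\le1).
\end{equation}

\begin{prop}\label{prop:scale}
For each $t\in(0,1]$ there is a norm $\abs\cdot_t$ on $X$, with $\frac12\norm\cdot\le\abs\cdot_t\le2\norm\cdot$, that has the following property. For every $z\in B_X$ there is a finite-dimensional subspace $E\subseteq X$ such that
\[
\abs{z+x}_t\le\abs z_t+\abs x_t-\frac\eta2\norm z\qquad\text{whenever }x\in B_X\text{ and }\dist(x,E)\ge4t.
\]
\end{prop}

\begin{proof}
Let $r$ be the $t$-rank on $B_X$ and $r^*$ the $\vep$-rank on $B_{X^*}$, so that $0\le\kappa r\le1/2$ and $0\le\eta r^*\le\vep$. Put
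\[
C=\{\phi\in X^*\colon\phi(y)+\kappa r(y)\le1\text{ for all }y\in B_X\}.
\]
This set is symmetric and weakly closed, and $\frac12B_{X^*}\subseteq C\subseteq B_{X^*}$. For $x\in X$ and $\phi\in C$ define
\[
\norm x_C=\sup_{\phi\in C}\phi(x),\qquad q_\phi(x)=\phi(x)+\eta r^*(\phi)\norm x,\qquad\abs x_t=\sup_{\phi\in C}q_\phi(x).
\]
Each $q_\phi$ is sublinear, and $q_{-\phi}(-x)=q_\phi(x)$. So $\abs\cdot_t$ is a norm, and
\[
\tfrac12\norm x\le\norm x_C\le\abs x_t\le2\norm x.
\]

\emph{Step 1: one functional.} We show that for each $\phi\in C$ there is a finite-dimensional subspace $E_\phi\subseteq X$ such that
\begin{equation}\label{eq:one}
\phi(x)\le\norm x_C-3\vep\qquad\text{whenever }x\in B_X\text{ and }\dist(x,E_\phi)\ge4t.
\end{equation}
Apply Lemma~\ref{lem:max} at scale $t$ to $K=B_X$, $y^*=\phi$, $\lambda=\kappa$ and $M=1$, and let $E_\phi$ be the span of the centers. Given $x$ as in \eqref{eq:one}, choose $\psi\in B_{X^*}$ that vanishes on $E_\phi$ and has $\psi(x)\ge4t$. Each $y\in B_X$ either lies within $t$ of $E_\phi$, in which case $\psi(y)\le t$, or satisfies $\phi(y)\le1-\kappa r(y)-\kappa/2$. In both cases
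\[
\phi(y)+\frac\kappa2\psi(y)\le1-\kappa r(y)+\frac{\kappa t}2\le(1+\kappa t)\big(1-\kappa r(y)\big).
\]
This says that $\phi+\frac\kappa2\psi\in(1+\kappa t)C$. Evaluating at $x$ gives
\[
\phi(x)+2\kappa t\le(1+\kappa t)\norm x_C\le\norm x_C+\kappa t,
\]
which is \eqref{eq:one} because $\kappa t=3\vep$.

\emph{Step 2: all functionals that nearly norm $z$.} We may assume $z\ne0$. Apply Lemma~\ref{lem:max} in $X^*$ at scale $\vep$ to $K=C$, $y^*=z$, $\lambda=\eta\norm z$ and $M=\abs z_t$. It gives a finite set $G\subseteq C$ such that each element of
\[
S=\Big\{\phi\in C\colon q_\phi(z)>\abs z_t-\frac\eta2\norm z\Big\}
\]
lies within $\vep$ of $G$. Let $E=\sum_{\phi'\in G}E_{\phi'}$, and let $x\in B_X$ satisfy $\dist(x,E)\ge4t$. If $\phi\in S$, take $\phi'\in G$ with $\norm{\phi-\phi'}\le\vep$. Then \eqref{eq:one} gives
\[
q_\phi(x)\le\phi'(x)+2\vep\le\norm x_C-\vep\le\abs x_t-\frac\eta2\norm z.
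\]
If $\phi\in C\setminus S$, the same gain occurs in $q_\phi(z)$, by the definition of $S$. So for every $\phi\in C$,
\[
q_\phi(z+x)\le q_\phi(z)+q_\phi(x)\le\abs z_t+\abs x_t-\frac\eta2\norm z,
\]
and we take the supremum over $\phi$.
\end{proof}

A gap in the triangle inequality survives the addition of other norms, so the scales can simply be summed.

\begin{theo}\label{thm:norm}
The formula $\abs x=\sum_{k\ge0}2^{-k}\abs x_{2^{-k}}$ defines an equivalent norm on $X$ with property $(\beta_p)$, where $p=(\alpha+1)^2+1$.
\end{theo}

\begin{proof}
We have $\norm\cdot\le\abs\cdot\le4\norm\cdot$. Let $\tau\in(0,2]$, let $\abs z\le1$ and $\abs{x_i}\le1$, and suppose that $(x_i)$ is $\tau$-separated for $\abs\cdot$. Then $z$ and the $x_i$ lie in $B_X$, and $(x_i)$ is $\tau/4$-separated for $\norm\cdot$. Choose $t=2^{-k}$ with $\tau/64\le t<\tau/32$, and let $E$ be the subspace given by Proposition~\ref{prop:scale} for $t$ and $z$.

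Some $x_i$ has $\dist(x_i,E)\ge4t$, the distance being measured in $\norm\cdot$. Indeed, otherwise $\norm{x_i-e_i}<4t$ for a bounded sequence $(e_i)$ in $E$. Two of its terms are less than $\tau/4-8t$ apart, contrary to the separation of $(x_i)$. For such an $i$, use Proposition~\ref{prop:scale} in the $k$th summand and the triangle inequality in the others:
\[
\abs{z+x_i}\le\abs z+\abs{x_i}-\frac{t\eta(t)}2\norm z\le1+\abs z\Big(1-\frac{t\eta(t)}8\Big)\le2-\frac{t\eta(t)}8.
\]
By \eqref{eq:eta}, the $(\beta)$-modulus of $\abs\cdot$ at $\tau$ is at least $t\eta(t)/16\ge(c_0/16)(\tau/64)^p$.
\end{proof}

It remains to collect the implications.

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Proposition~\ref{prop:beta}(a) gives (i)$\Rightarrow$(iii). If $X$ carries separated trees with constant $\theta$, then \eqref{eq:umbel} would force $(k-1)\theta^p\le\Pi^p$ for every $k$; hence (ii)$\Rightarrow$(iii). Proposition~\ref{prop:trees} is (iii)$\Rightarrow$(iv), and Theorem~\ref{thm:norm} is (iv)$\Rightarrow$(v). Finally, (v) implies (i) trivially, and it implies (ii) with the same exponent by Proposition~\ref{prop:beta}(b).
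\end{proof}

\section{Concluding remarks}

The proof also covers the relaxed form of umbel convexity considered in \cite{BG}, namely
\[
\sum_{s=1}^{k-1}\ \min_{0\le a\le2^k-2^s}D_f(a,2^s)^p\le\Pi^p\lip(f)^p.
\]
This inequality follows from \eqref{eq:umbel}, and for every $p\in(0,\infty)$ it excludes separated trees. Its validity for some such $p$ can therefore be added to the list in Theorem~\ref{thm:B}.

The norm of Theorem~\ref{thm:norm} is defined without arbitrary choices, so every surjective linear isometry of $X$ preserves it. In particular, when the construction is applied to the real space underlying a complex Banach space, it returns a complex norm. Theorem~\ref{thm:A} thus holds for complex scalars as well.

We have not tried to optimize the exponent $(\alpha+1)^2+1$. The argument does not address the question, raised in \cite{BG}, of whether umbel $p$-convexity yields an equivalent norm with property $(\beta_q)$ for every $q>p$.

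\end{document}
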